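\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Short Proofs of Aggregative Efficiency\\ in Generations Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dasaratha and He show that Bayesian agents who move in generations, and who observe the preceding generation symmetrically, eventually gain fewer than two signals of information per generation. They also find the exact rate. We prove their theorem in full from two scalar recursions. Dividing one recursion by the other shows that actions become perfectly correlated, and this single inequality replaces the Markov chain mixing and path counting in the original proof. We also shorten the proof of their companion theorem, in which agents observe several past generations. Both arguments start from Bayes' rule and use no result of the original paper.

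\bigskip
\noindent\textbf{Keywords}: social learning, generations networks, confounding, aggregative efficiency
\end{abstract}

\section{Introduction}

A newcomer to an organization can often see what her seniors do, but not whom they learned from. If their choices reflect a common source, she cannot tell how much of their agreement is due to that source and how much is independent evidence. She must discount everything she sees, and some of her seniors' own information is lost as a result.

\citet{DH} measure this loss, which they attribute to \emph{information confounding}, in a sequential model with Gaussian signals. Their main theorem concerns networks in which agents arrive in generations, each agent sees equally many members of the last generation, and any two contemporaries have equally many of these observations in common. It gives the exact long-run rate of learning. The rate is below two signals per generation, however many signals a generation receives.

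Most of the original proof goes toward showing that the actions of contemporaries become perfectly correlated given the state. It expands each action in all past signals, counts the paths along which each signal travels, and proves a mixing result for an associated Markov chain. It then shows that distant signals dominate recent ones.

This paper shows that these steps can be dropped. We follow only two numbers: the variance of an agent's log-action, and the part of that variance which she does not share with a contemporary. Common neighbors shrink the ratio of the second number to the first by a fixed factor in every generation. New private signals raise the ratio by a vanishing amount. So the ratio tends to zero, and the formula follows by taking limits in a linear recursion.

Dasaratha and He also find the rate of learning when agents see everyone in several past generations, and show that it is below four signals per generation. We give a separate short proof of this second theorem. The difficulty there is to rule out persistent oscillation in the gains from one generation to the next. We do so using two identities between $2\times2$ determinants. Both theorems are due to Dasaratha and He, and our contribution lies in the proofs. Section~\ref{sec:lit} says which ingredients we keep from their work.

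\section{Model}

We use the model of \citet{DH}. The state $\omega$ is $0$ or $1$ with equal probability. Agents $i=1,2,\ldots$ act in sequence. Given the state, their private signals $s_i\sim\mathcal N(2\omega-1,\sigma^2)$ are independent, where $0<\sigma^2<\infty$. Agent $i$ sees $s_i$ and the actions of a set of neighbors $N(i)\subseteq\{1,\ldots,i-1\}$. She chooses $a_i\in(0,1)$ to minimize the expectation of $(a_i-\omega)^2$, so $a_i$ is her posterior probability of $\omega=1$. The network and the agents' rationality are common knowledge.

Her \emph{log-action} is $\ell_i=\ln(a_i/(1-a_i))$. Her \emph{log-signal} is the log-likelihood ratio of $s_i$, namely $\lambda_i=2s_i/\sigma^2$. It has conditional distribution $\mathcal N(\pm2/\sigma^2,4/\sigma^2)$, where the upper sign always refers to $\omega=1$.

\section{Basic Results about Beliefs}

\subsection{Measure of Accuracy}

Accuracy is measured by comparing a log-action with a sum of independent log-signals.

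\begin{defn}
Agent $i$ \emph{aggregates $r_i$ signals} if $\ell_i$ has conditional distribution $\mathcal N(\pm2r_i/\sigma^2,4r_i/\sigma^2)$. The network's \emph{aggregative efficiency} is $\lim_{i\to\infty}r_i/i$, provided the limit exists.
\end{defn}

\subsection{Optimal Actions Are Projections}

For finite combinations $X=\sum_jx_j\lambda_j$ and $Y=\sum_jy_j\lambda_j$, write
\[
m(X)=\sum_jx_j,\qquad \ip XY=\sum_jx_jy_j,\qquad \|X\|^2=\ip XX.
\]
Given the state, such variables are jointly Gaussian, with means $\pm2m(X)/\sigma^2$ and covariances $4\ip XY/\sigma^2$. The next proposition expresses the log-linearity and signal-counting properties of \citet{DH} in this notation. The Appendix proves it, along with both theorems.

\begin{prop}\label{prop:bayes}
In any network, $\ell_i=P_i+\lambda_i$, where $P_i$ is the unique element of $U_i=\operatorname{span}\{\ell_j:j\in N(i)\}$ such that
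\begin{equation}\label{eq:normal}
\ip{P_i}{X}=m(X)\quad\text{for all }X\in U_i.
\end{equation}
Agent $i$ aggregates $r_i=m(\ell_i)=\|\ell_i\|^2$ signals.
\end{prop}

To verify a guess for $P_i$ in $U_i$, it therefore suffices to check that $\ip{P_i}{\ell_j}=r_j$ for every neighbor $j$.

\section{Generations Networks}

Divide the agents into consecutive generations of size $K$, so that agent $(t-1)K+k$ holds position $k\in\{1,\ldots,K\}$ in generation $t$. Members of generation $1$ see no actions.

\subsection{Symmetric Generations Networks}

Fix sets $\Psi_1,\ldots,\Psi_K\subseteq\{1,\ldots,K\}$. In each generation after the first, the neighbors of the agent in position $k$ are the members of the preceding generation whose positions lie in $\Psi_k$.

\begin{defn}
The network is \emph{symmetric} with parameters $(d,c)$ if $|\Psi_k|=d\ge1$ for all $k$ and $|\Psi_k\cap\Psi_{k'}|=c$ for all $k\ne k'$.
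\end{defn}

\begin{thm}[Dasaratha and He, Theorem 1]\label{thm:sym}
In a symmetric network with parameters $(d,c)$,
\[
\lim_{i\to\infty}(r_{i+K}-r_i)=g:=1+\frac{d^2-d}{d^2-d+c}
\qquad\text{and}\qquad
\lim_{i\to\infty}\frac{r_i}{i}=\frac gK,
\]
where $0/0$ is read as $0$. We always have $g<2$. On the range $c\ge1$, the rate $g$ rises strictly with $d$ and falls strictly with $c$.
\end{thm}

Here is the idea. Let $R_t$ be the signal count in generation $t$, and let $R_t-\Delta_t$ be the inner product of two distinct log-actions in that generation. Members of the next generation put a common weight $\beta_t\in[1/d,1]$ on each neighbor, and
\[
R_{t+1}=1+d\beta_tR_t,\qquad \Delta_{t+1}=1+(d-c)\beta_t^2\Delta_t.
\]
The second recursion need not contract at first, since $\beta_1=1$. But its multiplier is always at most $1-c/d$ times the multiplier in the first. Hence $\Delta_t/R_t\to0$. An agent whose neighbors are almost perfectly correlated nearly averages their log-actions, so $\beta_t\to1/d$, and this determines the remaining limits.

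\subsection{Multi-Generation Observation Networks}

Now let each agent see every member of the last $L\ge1$ generations, or of all earlier generations if there are fewer than $L$. Let $N_{K,L}$ be the $L\times L$ tridiagonal matrix whose upper-left entry is $K$ and whose other entries on the three central diagonals are $K-1$. Write $\rho(K,L)$ for its largest eigenvalue and put $g(K,L)=(\rho(K,L)+K-1)/K$.

\begin{thm}[Dasaratha and He, Theorem 2]\label{thm:multi}
In this network, for $K\ge2$, we have $r_{i+K}-r_i\to g(K,L)$ and $r_i/i\to g(K,L)/K$. The rate $g(K,L)$ is at most $4-4/K$, and it rises strictly with each of $K$ and $L$.
\end{thm}

The proof rests on a linear dependence. A generation's social belief is a combination of $L$ past generation averages, so the covariance matrix of these $L+1$ variables is singular. In the limit, this imposes one eigenvalue condition on every $L$ successive gains in accuracy. We show that the only bounded two-sided sequence meeting all these conditions is constant.

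\section{Related Literature}\label{sec:lit}

Sequential social learning goes back to \citet{Ban} and \citet{BHW}, and \citet{ER} study how rational agents correct for shared sources. The only earlier proofs of Theorems~\ref{thm:sym} and~\ref{thm:multi} that we know are those of \citet{DH}.

For Theorem~\ref{thm:sym}, the formula for $\beta_t$ and both recursions appear in their proof, as does the plan of first showing $\beta_t\to1/d$. The new step is inequality~\eqref{eq:key} below. It replaces their lemma on communication classes, aperiodicity and limit distributions of a Markov chain on positions. It also replaces their subsequent estimates of the weights on individual past signals. The factor $1-c/d$ arises in their argument as a contraction rate for that chain, whereas we read it directly from the recursions.

For Theorem~\ref{thm:multi}, we borrow their observation that differencing makes the covariance matrix tridiagonal. Our monotone quantity is adapted from their Lyapunov function, and both proofs apply it to limit points in the manner of the invariance principle \citep{LaS}. We pass to the limit first and then work with vectors in the plane. This removes the continued fractions, the propagation of errors through them, the nonlinear map in $L-1$ determinant coordinates, and the analysis of that map's fixed points. Encoding a three-term recurrence by plane vectors is standard in the study of frieze patterns \citep{MOST}.

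The linear-algebraic view of Gaussian learning in Proposition~\ref{prop:bayes} is also well established. \citet{MOT} use it for repeated communication, building on \citet{DVZ}, and \citet{DGH} study covariance recursions when the state changes over time.

\section{Conclusion}

The rate of learning in a symmetric generations network can be found without tracing any signal through the network. One only needs to compare the growth of an action's variance with the growth of its unshared part. With longer memory, the rate is determined by the covariances within a window of $L+1$ generations. Both arguments use exact symmetry, and we have not addressed the result of \citet{DH} on random regular networks.

\newpage
\appendix
\begin{center}\textbf{\Large Appendix}\end{center}
\renewcommand{\thelem}{A.\arabic{lem}}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:bayes}}

\begin{proof}
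Suppose inductively that all earlier log-actions are combinations of $\lambda_1,\ldots,\lambda_{i-1}$. Seeing the neighbors' actions is equivalent to seeing an orthonormal basis $X_1,\ldots,X_n$ of $U_i$. Given the state, these variables and $\lambda_i$ are independent. Since $X_k\sim\mathcal N(\pm2m(X_k)/\sigma^2,4/\sigma^2)$, its log-likelihood ratio is $m(X_k)X_k$. Bayes' rule gives $\ell_i=P_i+\lambda_i$ with $P_i=\sum_km(X_k)X_k$, which is the unique solution of \eqref{eq:normal} in $U_i$. Taking $X=P_i$ there gives $\|P_i\|^2=m(P_i)$. Adding $\lambda_i$ raises both sides by one, so $\|\ell_i\|^2=m(\ell_i)$, and this number is $r_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sym}}

\begin{proof}
If $d=1$, then $P_i$ is the log-action of $i$'s only neighbor, so each generation adds exactly $g=1$ signal. Assume $d\ge2$. Then $c\ge1$, because $\{1,\ldots,K\}$ cannot contain $K$ disjoint sets of size $d$.

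\medskip\noindent\textbf{Step 1: two recursions.}
We show by induction that there are numbers $0<\Delta_t\le R_t$ such that, for distinct agents $j,j'$ in generation $t$,
\[
r_j=\|\ell_j\|^2=R_t,\qquad \ip{\ell_j}{\ell_{j'}}=R_t-\Delta_t.
\]
For $t=1$, take $R_1=\Delta_1=1$. Suppose the claim holds for $t$, and let $i\ne i'$ belong to generation $t+1$. The sum $\sum_{j\in N(i)}\ell_j$ has inner product $dR_t-(d-1)\Delta_t$ with each of its terms. By Proposition~\ref{prop:bayes},
\begin{equation}\label{eq:beta}
\ell_i=\lambda_i+\beta_t\sum_{j\in N(i)}\ell_j,\qquad
\beta_t=\frac{R_t}{dR_t-(d-1)\Delta_t}\in\Big[\frac1d,1\Big].
\end{equation}
Consequently $m(\ell_i)=1+d\beta_tR_t$, while
\[
\|\ell_i\|^2=1+\beta_t^2\big(d^2(R_t-\Delta_t)+d\Delta_t\big),\qquad
\ip{\ell_i}{\ell_{i'}}=\beta_t^2\big(d^2(R_t-\Delta_t)+c\Delta_t\big)\ge0.
\]
So the claim holds for $t+1$, with
\begin{equation}\label{eq:rec}
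R_{t+1}=1+d\beta_tR_t,\qquad \Delta_{t+1}=1+(d-c)\beta_t^2\Delta_t.
\end{equation}

\medskip\noindent\textbf{Step 2: their ratio.}
Since $d\beta_t\ge1$, we have $R_t\ge t$. Divide the second recursion by the first, using $R_{t+1}\ge d\beta_tR_t$ and $\beta_t\le1$:
\begin{equation}\label{eq:key}
\frac{\Delta_{t+1}}{R_{t+1}}\le\frac1{t+1}+\Big(1-\frac cd\Big)\frac{\Delta_t}{R_t}.
\end{equation}
Thus $z=\limsup_t\Delta_t/R_t\in[0,1]$ satisfies $z\le(1-c/d)z$, so $z=0$. By \eqref{eq:beta}, $\beta_t\to1/d$.

\medskip\noindent\textbf{Step 3: the limit.}
The multiplier of $\Delta_t$ in \eqref{eq:rec} now tends to $q=(d-c)/d^2\in[0,1)$. Hence $\Delta_t$ is bounded, and its upper and lower limits both solve $x=1+qx$. That is, $\Delta_t\to d^2/(d^2-d+c)$. By \eqref{eq:rec} and \eqref{eq:beta},
\[
R_{t+1}-R_t=1+(d\beta_t-1)R_t=1+(d-1)\beta_t\Delta_t\longrightarrow1+\frac{d^2-d}{d^2-d+c}=g.
\]
Averaging gives $R_t/t\to g$, and both limits in the theorem follow from $r_i=R_{\lceil i/K\rceil}$.

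Finally, whenever $1\le c\le d$ we have $g=2-c/(d^2-d+c)$. This is below $2$ and strictly increasing in $d$. It is strictly decreasing in $c$ for $d\ge2$, and for $d=1$ the range contains only $c=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:multi}}

We use the Perron--Frobenius theorem in the following form \citep[Chapter 8]{HJ}. The largest eigenvalue of a symmetric, nonnegative, irreducible matrix has a strictly positive eigenvector. It is at most the largest row sum, and it strictly exceeds the largest eigenvalue of any proper principal submatrix.

Put $\kappa=(K-1)/K$ and $\theta=1/(K-1)$. Let $B$ be the $L\times L$ matrix with ones immediately above and below the diagonal, $\theta$ in the last diagonal entry, and zeros elsewhere. Let $\gamma^*$ be its largest eigenvalue. Reversing the order of coordinates turns $(K-1)(I+B)$ into $N_{K,L}$, so $g(K,L)=\kappa(\gamma^*+2)$. For a real sequence $(\gamma_t)$, define
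\[
J_t=\operatorname{diag}(\gamma_{t-L+1},\ldots,\gamma_t)-B.
\]

\begin{lem}\label{lem:rigid}
If $(\gamma_t)_{t\in\mathbb Z}$ is bounded and every $J_t$ has smallest eigenvalue zero, then $\gamma_t=\gamma^*$ for all $t$.
\end{lem}

\begin{proof}
\textbf{Step 1: two identities.}
Write $[\cdot,\cdot]$ for the determinant of two vectors in $\mathbb R^2$. Choose $(v_n)_{n\in\mathbb Z}$ with $[v_0,v_1]=1$ and
\begin{equation}\label{eq:hill}
v_{n-1}+v_{n+1}=\gamma_nv_n.
\end{equation}
Then $[v_n,v_{n+1}]=1$ and $[v_{n-1},v_{n+1}]=\gamma_n$ for all $n$. Set $u_t=v_{t+1}-\theta v_t$.

Fix $t$. Applying Perron--Frobenius to $CI-J_t$ for large $C$ gives a positive null vector $(y_{t-L+1},\ldots,y_t)$ of $J_t$. Normalize $y_t=1$ and put $\mu_t=y_{t-L+1}$. With $y_{t-L}=0$ and $y_{t+1}=\theta$, the equation $J_ty=0$ reads $y_{n-1}+y_{n+1}=\gamma_ny_n$ for $t-L<n\le t$. In particular, the ratio of adjacent entries of the null vector, in either order, is at most $\sup_n\gamma_n$. So $\mu_t$ and $1/\mu_t$ are bounded uniformly in $t$.

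The sequence $n\mapsto[v_n,u_t]$ obeys the same recurrence as $y$ and agrees with it at $n=t$ and $n=t+1$. It therefore equals $0$ at $n=t-L$ and $\mu_t$ at $n=t-L+1$, which means that
\[
u_t=-\mu_tv_{t-L}.
\]
Computing $[u_t,u_{t+1}]$ from the two expressions for $u$ gives
\begin{equation}\label{eq:id1}
\mu_t\mu_{t+1}=1-\theta(\gamma_{t+1}-\theta)\le1.
\end{equation}
The inequality holds because $\gamma_{t+1}-\theta$ is a diagonal entry of the positive semidefinite matrix $J_{t+1}$. Next, \eqref{eq:hill} at $n=t-L$ says that $\gamma_{t-L}u_t=(\mu_t/\mu_{t-1})u_{t-1}+(\mu_t/\mu_{t+1})u_{t+1}$. Applying $[v_t,\cdot\,]$ gives
\begin{equation}\label{eq:id2}
\gamma_{t-L}=\theta\frac{\mu_t}{\mu_{t-1}}+(\gamma_{t+1}-\theta)\frac{\mu_t}{\mu_{t+1}}.
\end{equation}

\medskip\noindent\textbf{Step 2: a monotone quantity.}
Let $x_t=\mu_t/\mu_{t-1}$ and $h_t=\mu_t+1/\mu_t$. Subtract $\gamma_{t+1}$ from \eqref{eq:id2}, multiply by $\theta$, and use \eqref{eq:id1}:
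\begin{align}
\theta(\gamma_{t-L}-\gamma_{t+1})
&=\theta^2(x_t-1)+(1-\mu_t\mu_{t+1})\Big(\frac{\mu_t}{\mu_{t+1}}-1\Big)\notag\\
&=\theta^2(x_t-1)+\mu_t(h_{t+1}-h_t).\label{eq:drop}
\end{align}
For $h\ge2$, let $\phi(h)\in(0,1]$ solve $\phi+1/\phi=h$. This function is continuous and decreasing, so it has a concave antiderivative $\Phi$. We have
\[
\mu_t(h_{t+1}-h_t)\ge\phi(h_t)(h_{t+1}-h_t)\ge\Phi(h_{t+1})-\Phi(h_t).
\]
The second inequality is concavity. The first is an equality if $\mu_t\le1$. If $\mu_t>1$, it holds because $\mu_t>\phi(h_t)$ and because $\mu_{t+1}\le1/\mu_t<1$ implies $h_{t+1}\ge h_t$. By \eqref{eq:drop}, the bounded sequence
\[
V_t=\theta(\gamma_{t-L}+\cdots+\gamma_t)+\Phi(h_t)+\theta^2\ln\mu_{t-1}
\]
therefore satisfies
\begin{equation}\label{eq:V}
V_t-V_{t+1}\ge\theta^2(x_t-1-\ln x_t)\ge0.
\end{equation}

\medskip\noindent\textbf{Step 3: the two ends agree.}
Let $t\to+\infty$ or $t\to-\infty$. Since $V$ is bounded and monotone, \eqref{eq:V} gives $x_t\to1$, and then \eqref{eq:id1} gives $\gamma_{t+1}-\gamma_t\to0$. Thus $J_t-(\gamma_tI-B)\to0$, and comparing smallest eigenvalues gives $\gamma_t\to\gamma^*$. By \eqref{eq:id1} again, $\mu_t^2\to1-\theta(\gamma^*-\theta)$. So $V$ has the same limit at both ends and must be constant. Now \eqref{eq:V} makes $\mu_t$ constant, and \eqref{eq:id1} makes $\gamma_t$ constant, necessarily equal to $\gamma^*$.
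\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Members of generation $t$ have the same neighbors. We index their common observation space $U_t$, social term $P_t$ and signal count $R_t=\|P_t\|^2+1$ by the generation. Their log-actions are $P_t+\lambda_{t,k}$ for $1\le k\le K$, and we write $\bar\ell_t$ for the average.

First, $1\le R_{t+1}-R_t\le K$. Indeed, the solution of \eqref{eq:normal} on a subspace is the orthogonal projection of the solution on any larger space, so its norm is weakly smaller. The space $U_{t+1}$ contains the line through $P_t+\lambda_{t,1}$ and lies in $U_t+\operatorname{span}\{\lambda_{t,1},\ldots,\lambda_{t,K}\}$. The solutions on these two spaces are $P_t+\lambda_{t,1}$ and $P_t+\sum_k\lambda_{t,k}$. Hence $R_t\le R_{t+1}-1\le R_t-1+K$. It follows that $R_t\ge t$ and that
\[
\gamma_t:=\frac{R_t-R_{t-1}}{\kappa}-2\qquad(t\ge2)
\]
is bounded.

Second, $P_t$ is a combination of the observed averages $\bar\ell_n$. By induction, these averages weight all log-signals from any one generation equally. They are thus orthogonal to the within-generation differences $\lambda_{n,k}-\lambda_{n,k'}$, which span the rest of $U_t$. Since $m$ vanishes on these differences, \eqref{eq:normal} shows that $P_t$ is orthogonal to them too, completing the induction.

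For $t>L$, the list $\bar\ell_{t-L},\ldots,\bar\ell_{t-1},P_t$ is therefore linearly dependent. By \eqref{eq:normal}, two distinct members have inner product $R_n$, where $n$ is the earlier index. Also $\|\bar\ell_n\|^2=R_n-\kappa$ and $\|P_t\|^2=R_t-\kappa-\kappa\theta$. Replace each member after the first by its difference from its predecessor, and then change the sign of every second vector. The matrix of inner products becomes
\[
\kappa\begin{pmatrix}1/\varepsilon_t&-e_1^\top\\-e_1&J_t\end{pmatrix},
\qquad \varepsilon_t=\frac{\kappa}{R_{t-L}-\kappa}>0,
\]
where $e_1$ is the first coordinate vector. This matrix is positive semidefinite and singular, hence so is the Schur complement $J_t-\varepsilon_te_1e_1^\top$. The smallest eigenvalue of $J_t$ thus lies in $[0,\varepsilon_t]$ and tends to zero.

Take any convergent subsequence $\gamma_{t_j}$. By a diagonal argument, we may refine it so that $\gamma_{t_j+n}$ converges for each $n\in\mathbb Z$. The limiting two-sided sequence satisfies the hypotheses of Lemma~\ref{lem:rigid}, so $\gamma_{t_j}\to\gamma^*$. Therefore $\gamma_t\to\gamma^*$, which says that $R_t-R_{t-1}\to g(K,L)$. Averaging gives $r_i/i\to g(K,L)/K$.

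For the remaining claims, let $T$ be the $L\times L$ tridiagonal matrix with twos on the diagonal and ones beside it. Then $g(K,L)$ is the largest eigenvalue of
\[
\frac{N_{K,L}+(K-1)I}{K}=T-\frac1K\big(T-e_1e_1^\top\big).
\]
Every row sum is at most $\max\{3-2/K,\,4-4/K\}=4-4/K$, and the matrix for $L$ is a principal submatrix of the matrix for $L+1$. Perron--Frobenius gives the upper bound and strict monotonicity in $L$. Strict monotonicity in $K$ holds because
\[
w^\top\big(T-e_1e_1^\top\big)w=\sum_{n=1}^{L-1}(w_n+w_{n+1})^2+w_L^2>0\qquad\text{for all }w\ne0.\qedhere
\]
\end{proof}

\end{document}
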